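# Mono-X signal and multicomponent dark matter: an exact counting criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** A double peak in missing energy, or in its bin-wise significance, has been proposed as the mark of two dark matter (DM) components in mono-X events ($X=\gamma,Z,H$) at an $e^+e^-$ collider. We give exact spectra in which one component makes two peaks and two components make none. We then replace peak finding by a necessary and sufficient criterion. At tree level, for DM of any spin and any finite set of effective operators, finitely many weighted event sums define a polynomial with exactly one distinct root per DM mass. For mono-$\gamma$ events we also derive a three-bin inequality that holds for a single component with any mixture of the usual contact operators. Two components with the same spin and operator, a case previously found indistinguishable, violate it at a statistical significance of $6\sigma$ with 3 ab$^{-1}$ in our benchmark. Finally, we obtain the exact leading law for resolving two nearby masses.

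---

The dark sector may contain several stable particles [1]. If a collider sees an excess with missing energy ($E_{\rm miss}$), one will want to know how many of them contribute. This is hardest in mono-X events, where a single visible particle carries all the information.

Bhattacharya, Ghosh, Lahiri and Mukhopadhyaya addressed the question for $e^+e^-$ colliders, first in cascades [2] and then in mono-X events [3]. They proposed to look for two peaks in the bin-wise significance $S/\sqrt B$. They also recorded two limitations. Components that share an operator give no double peak, and one component with two operators can fake a double peak in the mono-$\gamma$ channel.

More recently, a neural network has been trained to classify simulated mono-X samples containing a scalar, a fermion or both [4]. Other studies use the recoil spectrum to probe one DM particle [5–8] or to locate dark resonances [9]. To our knowledge, no criterion has been shown to exclude a single component with unknown mass and an arbitrary mixture of operators.

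We construct such a criterion here, and it removes both limitations of Ref. [3]. The mathematical tools are known. They are Prony's method for locating singularities from moments [10], the use of moments to count mixture components [11], monotone likelihood ratios [12] and intersection–union tests [13]. Our contribution is to show that mono-X spectra have the structure these tools need, and to derive the resulting tests. All results are analytic, and the proofs are in the supplemental material.

**Challenge 1: Does the spectrum fix the number of components?** We consider Standard Model (SM) singlet DM particles of any spin. They are pair-produced at tree level by one insertion from a finite list of local operators, each bilinear in one species. The beams have fixed energy and any longitudinal polarisation, and $m_e=0$. Table I lists the operators of Ref. [3], which serve as our examples.

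| Scalar DM | Operator | Fermion DM | Operator |
|---|---|---|---|
| $O_1^s$ | $\frac{c}{\Lambda^2}(\bar L\Phi\ell_R)\chi^2$ | $O_1^f$ | $\frac{c}{\Lambda^2}(\bar L\gamma^\mu L+\bar\ell_R\gamma^\mu\ell_R)\bar\chi\gamma_\mu\chi$ |
| $O_2^s$ | $\frac{c}{\Lambda^4}(\bar LD_\mu\Phi\ell_R)\chi\partial^\mu\chi$ | $O_2^f$ | $\frac{c}{\Lambda^3}(\bar L\Phi\ell_R)\bar\chi\chi$ |
| $O_3^s$ | $\frac{c}{\Lambda^2}(B_{\mu\nu}^2+W_{\mu\nu}^2)\chi^2$ | $O_3^f$ | $\frac{c}{\Lambda^3}(B_{\mu\nu}^2+W_{\mu\nu}^2)\bar\chi\chi$ |

*Table I. The operators of Ref. [3], with Hermitian conjugates added where needed.*

Let $X$ have momentum $\mathbf k$ and polar angle $\theta$. We trade $E_{\rm miss}$ for the squared recoil mass

$$t=2\sqrt s\,E_{\rm miss}-s+m_X^2 ,$$

and write $y=t/s$, $x=1-y$ and $\beta=\sqrt{1-4m^2/t}$. The fiducial region is $|\cos\theta|\le C<1$ and $t\le T<(\sqrt s-m_X)^2$.

Two exact spectra show that peaks do not count components. First, a *single* scalar coupled through $O_1^s$ and $O_2^s$, with real coefficients $c_1$ and $c_2$, has the mono-$H$ spectrum

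$$\frac{d\sigma}{dt}\propto|\mathbf k|\,\beta\,(t-t_*)^2,\qquad t_*=s-m_H^2-4\Lambda^2\frac{c_1}{c_2}.\tag{1}$$

Take $\sqrt s=1$ TeV, $\Lambda=1.2$ TeV, $m=100$ GeV and $c_1/c_2=0.12$. The spectrum covers $512<E_{\rm miss}<875$ GeV and vanishes at 639 GeV. Thus $S/\sqrt B$ has two humps separated by a zero, *whatever the background*. Fake double peaks therefore occur outside the mono-$\gamma$ channel, and for the operator pair used in the mono-$H$ benchmark of Ref. [3].

Second, *any number* of fermions coupled through $O_1^f$ give a mono-$\gamma$ spectrum that rises strictly with $E_{\rm miss}$ above the lowest threshold [Eq. (S4)]. Any dip in $S/\sqrt B$ would then come from the background.

What does identify a component is its threshold. Three principles fix the form of the spectrum:

1. **Phase space.** A species of mass $m_i$ contributes a factor $\sqrt{t-a_i}$, where $a_i=4m_i^2$.
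2. **Locality.** The rest of its squared amplitude is a polynomial divided by SM propagators. These depend only on measured momenta, so an event weight can cancel them.
3. **Incoherence.** Different species do not interfere, so their contributions cannot cancel.

Consequently there are a known weight $\Omega(t,\theta)$ and an integer $d$, both independent of the DM masses and couplings, such that

$$F(t)\equiv\int_{-C}^{C}d\cos\theta\;\Omega\,\frac{d\sigma}{dt\,d\cos\theta}=\sum_i(t-a_i)_+^{1/2}\,P_i(t).\tag{2}$$

The sum runs over the distinct masses produced in the fiducial region. Each $P_i$ is a nonzero polynomial of degree at most $d$, and $(\cdot)_+$ denotes the positive part. For the whole of Table I one can take $\Omega=\sqrt t/|\mathbf k|$ and $d=2$ for mono-$H$, and $\Omega=x\sqrt y$ and $d=5$ for mono-$\gamma$.

We propose the observables

$$\mu_n=\frac{\Gamma(n+d+5/2)}{n!}\int_0^T\Big(1-\frac tT\Big)^nF(t)\,dt,\qquad n=0,1,2,\dots\tag{3}$$

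Each is a weighted sum over events, divided by the luminosity $\mathcal L$, with the expected background subtracted. No binning is involved.

**Theorem 1.** *Suppose that between one and $N$ distinct masses are produced, and put $M=N(d+1)$. Let $\Pi(z)=\sum_k\Pi_kz^k$ be the monic polynomial of lowest degree that satisfies*

$$\sum_k\Pi_k\,\mu_{n+k}=0,\qquad n=0,\dots,M-1.\tag{4}$$

*Then the distinct roots of $\Pi$ are exactly the numbers $z_i=1-4m_i^2/T$. In particular, only one mass is present if and only if some $z\in[0,1]$ solves*

$$D_n(z)\equiv\sum_{k=0}^{d+1}\binom{d+1}{k}(-z)^{d+1-k}\mu_{n+k}=0,\qquad n=0,\dots,M-1.\tag{5}$$

The first $2M$ moments therefore give both the number of masses and their values. One need not know the spins, the couplings, or which of the admitted operators are present. For example, in the mono-$H$ channel with Table I, nine moments decide between one and two masses through

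$$\mu_{n+3}-3z\mu_{n+2}+3z^2\mu_{n+1}-z^3\mu_n=0,\qquad n=0,\dots,5 .$$

The two-peaked spectrum (1) passes this test, and every spectrum with two masses fails it.

When the operator is known, the criterion can reduce to one number. For $O_3^f$ in the mono-$\gamma$ channel, averages over the signal at all photon energies obey

$$\frac{\langle\sqrt y\rangle\langle\sqrt y\,x^2\rangle}{\langle\sqrt y\,x\rangle^2}=\frac{13}{12}\left[1+\frac{\sum_{i<j}w_iw_j(z_i-z_j)^2}{\left(\sum_iw_iz_i\right)^2}\right],\tag{6}$$

where $z_i=1-4m_i^2/s$ and $w_i=c_i^2z_i^{11/2}$. One mass gives exactly $13/12\approx1.0833$, and several masses always give more. The pair of masses 100 and 200 GeV, used in Ref. [3] to illustrate indistinguishability, gives 1.0874 at $\sqrt s=1$ TeV for equal couplings. A shift this small needs a large sample.

Two restrictions in Theorem 1 are unavoidable. Species with equal masses and the same operator have the spectrum of one species with a larger coupling, so only distinct masses can be counted. Also, if the operator dimension is unbounded, one species can imitate several to any accuracy.

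**Challenge 2: Can the count be established above the backgrounds?** For fixed $z$, the $D_n(z)$ are linear in the data. Let $\Sigma(z)$ be their covariance matrix, including background fluctuations, and define

$$\chi^2_{\min}=\min_{0\le z\le1}D(z)^T\Sigma(z)^{-1}D(z).\tag{7}$$

We work in the large-sample Gaussian limit. For any single component, $\chi^2_{\min}$ is at most a $\chi^2$ variable with $M$ degrees of freedom. For two to $N$ masses it grows in proportion to $\mathcal L$. The test thus has a controlled false-alarm rate, and it detects every multi-mass signal given enough data.

High moments are noisy, so a test with a few wide bins is also useful. We give one for mono-$\gamma$ events. Let $\mathcal C$ be the class of models with one scalar or fermion of any mass and any combination of the operators in Table I. We also allow independent coefficients for the two terms in $O_1^f$ and $O_3^{s,f}$, and axial or pseudoscalar DM bilinears.

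Fix $0<y_0<1$ and define the reference spectrum

$$h_0(y)=K_V(y)\,y\Big(1-\frac{y_0}{y}\Big)^{3/2},\qquad K_V(y)=\frac{1+y^2}{x}\ln\frac{1+C}{1-C}-Cx .\tag{8}$$

Choose three windows in $y$, with $W_0$ below $y_0$, $W_1$ above $y_0$, and $W_2$ above $W_1$. Let $S_j$ and $B_j$ be their signal and background cross sections.

**Theorem 2.** *Every model in $\mathcal C$ satisfies*

$$S_0=0\quad\text{or}\quad S_2\le r\,S_1,\qquad\text{where}\quad r=\frac{\int_{W_2}h_0\,dy}{\int_{W_1}h_0\,dy}.\tag{9}$$

*If $W_0$ extends up to $y_0$, the constant $r$ cannot be lowered.*

An excess in $W_0$ shows that a light species exists. The spectrum of such a species can rise only so fast, and a faster rise requires a second threshold. With $N_j$ observed events, define

$$\mathcal Z_0=\frac{N_0-\mathcal LB_0}{\sqrt{N_0}},\qquad \mathcal Z_{12}=\frac{(N_2-\mathcal LB_2)-r(N_1-\mathcal LB_1)}{\sqrt{N_2+r^2N_1}}.\tag{10}$$

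For each model in $\mathcal C$, at least one of these unit-variance variables has a non-positive mean. Hence $\mathcal Z=\min(\mathcal Z_0,\mathcal Z_{12})$ is a valid significance against the *whole* class [13].

As a benchmark, take two Dirac fermions of masses 100 and 400 GeV, both coupled through $O_1^f$ with $c=1.5$. We use the settings of Ref. [3]: $\sqrt s=1$ TeV, $\Lambda=1.2$ TeV, $P_{e^-}=+80\%$ and $P_{e^+}=+30\%$. We require $|\eta_\gamma|<2$ and set $y_0=0.27$. The signal is $d\sigma/dy=(19.8\ {\rm fb})\,h(y)$, with $h$ given in Eq. (S4). It has no peak. Table II gives the window integrals.

| Window | $y$ | $E_{\rm miss}$ (GeV) | $\int h\,dy$ | $\int h_0\,dy$ | $S_j$ (fb) |
|---|---|---|---|---|---|
| $W_0$ | 0.07–0.27 | 535–635 | 0.1451 | – | 2.87 |
| $W_1$ | 0.52–0.64 | 760–820 | 0.8714 | 0.3446 | 17.24 |
| $W_2$ | 0.78–0.90 | 890–950 | 7.716 | 2.586 | 152.7 |

*Table II. Two components with the same spin, operator and coupling.*

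We find $S_2/S_1=8.85$, whereas a single component with $S_0>0$ cannot exceed $r=7.50$.

Ref. [3] quotes 674 fb for its entire $\nu\bar\nu\gamma$ sample with these beams. Our windows contain only photons with $E_\gamma\ge50$ GeV and $|\eta_\gamma|<2$, so we assume only that $B_0+B_1+B_2\le674$ fb. For each statistic we put all of this background in the most damaging window. The expected counts at $\mathcal L=3000$ fb$^{-1}$ then give

$$\mathcal Z_0\ge2.87\sqrt{\frac{3000}{677}}\approx6.0,\qquad \mathcal Z_{12}\ge3.1\sqrt{\frac{3000}{694}}\approx6.4 .\tag{11}$$

Here $S_2/r-S_1=3.1$ fb and $674\ {\rm fb}+S_1+S_2/r^2=694$ fb. Every model in $\mathcal C$ is thus excluded at $6\sigma$, for any known background shape. This assumes that the windows are fixed in advance. By the union bound, a scan over 250 choices of windows would still leave $5\sigma$.

How close can two masses be and still be resolved? Consider two species with the same operator and $a_2=a_1+\Delta$, so that

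$$F=f\,(t-a_1)_+^{1/2}P(t;a_1)+(1-f)\,(t-a_2)_+^{1/2}P(t;a_2),\qquad 0<f<1 .$$

Here $P(t;a)$ depends smoothly on $a$. We take an $s$-wave threshold, meaning $\kappa\equiv P(a_1;a_1)>0$. Let $V(t)$ be the background spectrum weighted by $\Omega^2$, assumed continuous on $[0,T]$ and positive for $t>0$. When the background dominates, the best one-component fit to the expected spectrum has

$$\Delta\chi^2=\mathcal L\inf_{a,\,\deg Q\le d}\int_0^T\frac{\big[F-(t-a)_+^{1/2}Q(t)\big]^2}{V(t)}\,dt ,$$

where $0\le a\le T$ and $Q$ is any real polynomial.

**Theorem 3.** *As $\Delta\to0$,*

$$\Delta\chi^2=\frac{\mathcal L\,\kappa^2\Delta^2}{4V(a_1)}\,f(1-f)\Big[f\ln\frac1f+(1-f)\ln\frac1{1-f}\Big]\,\big(1+o(1)\big).\tag{12}$$

With an ideal detector, the resolvable mass splitting therefore falls as $\mathcal L^{-1/2}$. The coefficient does not depend on $d$. At leading order, adding operators to the one-component hypothesis does not improve its fit.

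In conclusion, the number of DM masses in a mono-X signal equals the number of distinct roots of a measurable polynomial. This holds for all three channels, any spin and any finite operator basis. It covers components with a common operator and rejects fake double peaks. In the mono-$\gamma$ channel, three counting bins can establish a second component when the signal has no peak at all.

These results have definite limits. They hold at tree level and at fixed $\sqrt s$, and we have done no detector simulation. Theorem 2 extends to smeared windows, as shown below. Theorems 1 and 3 concern the true spectrum, and Eq. (12) does not apply to splittings below the detector resolution. An experimental analysis must also include beamstrahlung, additional radiation and background systematics, since our significances are statistical, like those of Ref. [3]. Finally, the benchmark illustrates the collider test only. We impose no relic-density or direct-detection bounds, which are strong for leptophilic vector operators [8].

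## References

[1] Q.-H. Cao, E. Ma, J. Wudka and C.-P. Yuan, arXiv:0711.3881.

[2] S. Bhattacharya, P. Ghosh, J. Lahiri and B. Mukhopadhyaya, JHEP 12 (2022) 049, arXiv:2202.12097.

[3] S. Bhattacharya, P. Ghosh, J. Lahiri and B. Mukhopadhyaya, "Mono-X signal and two component dark matter: new distinction criteria," arXiv:2211.10749.

[4] M. Fusté Costa, Y. S. Koay and S. Moretti, arXiv:2608.03975.

[5] A. Birkedal, K. Matchev and M. Perelstein, Phys. Rev. D 70 (2004) 077701.

[6] P. Konar, K. Kong, K. T. Matchev and M. Perelstein, arXiv:0902.2000.

[7] Y. J. Chae and M. Perelstein, JHEP 05 (2013) 138, arXiv:1211.4008.

[8] A. Ghosh, P. K. Paul, A. Sarkar, R. Ghosh, R. Sharma and S. Bhattacharya, arXiv:2609.33514.

[9] Y. Hochberg, E. Kuflik and H. Murayama, arXiv:1706.05008.

[10] D. Batenkov and Y. Yomdin, arXiv:1106.1137; D. Batenkov, N. Sarig and Y. Yomdin, arXiv:1103.3969.

[11] B. G. Lindsay, Ann. Statist. 17 (1989) 722.

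[12] S. Karlin and H. Rubin, Ann. Math. Statist. 27 (1956) 272.

[13] R. L. Berger, Technometrics 24 (1982) 295.

---

# SUPPLEMENTAL MATERIAL

## Form of the spectrum for arbitrary spin and operators

Here we derive Eq. (2). Let $p_\pm$ be the beam momenta, $k$ the momentum of $X$, and $q/2\pm l$ the DM momenta. Then

$$q^2=t,\qquad l\cdot q=0,\qquad l^2=-(t-a)/4,\qquad a=4m^2 .$$

The invariants $u_\pm=(p_\pm-k)^2$ satisfy $u_++u_-=t+m_X^2-s$ and $u_--u_+=2\sqrt s\,|\mathbf k|\cos\theta$.

Both DM particles leave the same vertex, so the pair acts as one external leg of momentum $q$. An internal line of a tree graph then has virtuality $s$, $u_+$, $u_-$ or $t$, and none occurs twice. The $s$-channel denominators are constants. The $u_\pm$ lines are electrons, and a line of virtuality $t$ is a $\gamma$, $Z$ or $H$. All denominators are therefore cleared by

$$\mathcal D=u_+u_-\,t\,(t-m_Z^2+im_Z\Gamma_Z)(t-m_H^2+im_H\Gamma_H).$$

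Vertices, propagator numerators and spin sums are polynomial in the momenta. So is $|\mathcal D|^2\sum|\mathcal M|^2$, with a degree bounded by the list of operators.

Now average over the direction of $l$ in the rest frame of $q$. Odd powers of $l$ vanish. A product of $2j$ factors of $l$ gives $(t-a)^j$ times symmetrised products of $j$ tensors $g^{\mu\nu}-q^\mu q^\nu/t$. Only three independent momenta remain, so terms with a Levi-Civita tensor vanish. For some integer $J$, the result is thus $t^{-J}$ times a polynomial in $t$ and $|\mathbf k|\cos\theta$.

The symmetric integral over $\cos\theta$ removes odd powers of $|\mathbf k|$, and

$$|\mathbf k|^2=\frac{(s+m_X^2-t)^2-4sm_X^2}{4s}$$

is a polynomial in $t$. The remaining phase space is proportional to $|\mathbf k|\sqrt{(t-a)/t}\;dt$. Hence the weight

$$\Omega=t^{J+1/2}\,|\mathcal D|^2/|\mathbf k|\tag{S1}$$

gives $(t-a)_+^{1/2}P(t)$ for each species, with $\deg P$ bounded. These contributions are non-negative, so species of equal mass combine into one nonzero $P_i$. This proves Eq. (2).

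## Explicit spectra for the operators of Table I

Summing a squared DM bilinear over spins and integrating it over two-body phase space gives the following. For currents we list the coefficient of $-g^{\mu\nu}+q^\mu q^\nu/t$.

| $\chi^2$ | $\bar\chi\chi$ | $\bar\chi i\gamma_5\chi$ | $\bar\chi\gamma^\mu\chi$ | $\bar\chi\gamma^\mu\gamma_5\chi$ |
|---|---|---|---|---|
| $\dfrac{\beta}{4\pi}$ | $\dfrac{t\beta^3}{4\pi}$ | $\dfrac{t\beta}{4\pi}$ | $\dfrac{t\beta(3-\beta^2)}{12\pi}$ | $\dfrac{t\beta^3}{6\pi}$ |

**Mono-$H$.** For $m_e=0$, only the contact vertices of $O_1^s$, $O_2^s$ and $O_2^f$ contribute. Since $\chi\partial^\mu\chi=\frac12\partial^\mu\chi^2$, the scalar amplitude is proportional to

$$c_1-c_2\frac{k\cdot q}{2\Lambda^2},\qquad 2k\cdot q=s-t-m_H^2 .$$

The electron trace is proportional to $s$, and Eq. (1) follows. For $O_2^f$ one has $d\sigma/dt\propto|\mathbf k|\,t\beta^3$. With $\Omega=\sqrt t/|\mathbf k|$, both cases have $d\le2$.

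**Mono-$\gamma$.** The operator $O_2^s$ does not contribute at tree level. For the scalar electron bilinear, the electron current and the gauge-field operator, the squared SM factors are respectively proportional to

$$\frac{s^2+t^2}{u_+u_-},\qquad\frac{u_+^2+u_-^2+2st}{u_+u_-},\qquad\frac{u_+^2+u_-^2}{s}.$$

Insert $u_\pm=-sx(1\pm\cos\theta)/2$, multiply by the photon phase-space factor $x$, and integrate over angle. Up to constants, this gives

$$K_S=\frac{1+y^2}{x}\ln\frac{1+C}{1-C},\qquad K_V=K_S-Cx,\qquad K_F=x^3 .\tag{S2}$$

No collinear approximation is made. The kernel $K_V$ agrees with the angular integral of Eq. (2) of Ref. [9].

Different structures do not interfere, for three reasons:

- The scalar electron bilinear needs equal beam helicities, while the other two structures need opposite helicities.
- The cross term of a DM current with a spin-0 DM bilinear integrates to a multiple of $q^\mu$. It vanishes against the conserved electron current, as does the longitudinal part of the axial current.
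- The scalar–pseudoscalar trace is zero, and the vector–axial term is odd in $l$.

Every model in $\mathcal C$ therefore has

$$\frac{d\sigma}{dy}=\sum_\alpha A_\alpha K_\alpha(y)\,\phi_\alpha(y),\qquad A_\alpha\ge0,\tag{S3}$$

with $K_\alpha\in\{K_S,K_V,K_F\}$ and $\phi_\alpha\in\{\beta,\;y\beta,\;y\beta^3,\;y\beta(3-\beta^2)/2\}$.

Each $xK_\alpha$ is a polynomial of degree at most 4. Each $\sqrt y\,\phi_\alpha$ is $\sqrt{y-a/s}$ times a polynomial of degree at most 1. So $\Omega=x\sqrt y$ gives $d=5$.

For $O_1^f$, the unpolarised pair cross section at energy $\sqrt t$ is $c^2t\beta(3-\beta^2)/(24\pi\Lambda^4)$. The radiation factor is $(\alpha/\pi)K_V$. With a common coefficient $c$,

$$\frac{d\sigma}{dy}=(1-P_{e^-}P_{e^+})\,\frac{\alpha}{\pi}\,\frac{c^2s}{12\pi\Lambda^4}\,h(y),\qquad h(y)=K_V(y)\,y\sum_i\frac{\beta_i(3-\beta_i^2)}2 ,\tag{S4}$$

where $\beta_i=0$ below threshold. Every factor of $h$ increases with $y$, so this spectrum has no peak.

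## Counting masses from moments

*Proof of Theorem 1.* Put $v=1-t/T$, so that $t-a_i=T(z_i-v)$. Expand $P_i=\sum_{j=0}^dp_{ij}(t-a_i)^j$. The beta integral

$$\int_0^zv^n(z-v)^{j+1/2}\,dv=z^{n+j+3/2}\,\frac{n!\,\Gamma(j+3/2)}{\Gamma(n+j+5/2)}\tag{S5}$$

gives

$$\mu_n=\sum_iz_i^nQ_i(n),\qquad Q_i(n)=\sum_{j=0}^dp_{ij}\,(Tz_i)^{j+3/2}\,\Gamma(j+\tfrac32)\,\frac{\Gamma(n+d+5/2)}{\Gamma(n+j+5/2)} .$$

The last ratio is a polynomial in $n$ of degree exactly $d-j$. Since $P_i\ne0$, the polynomial $Q_i$ is nonzero, with some degree $d_i\le d$.

Let $E$ denote the shift $n\to n+1$. Then

$$(E-z)\big[z_i^nQ(n)\big]=z_i^n\big[z_iQ(n+1)-zQ(n)\big].$$

For $z\ne z_i$ this preserves the degree of $Q$. For $z=z_i$ it lowers the degree by exactly one and annihilates constants.

Next, a sum $\sum_iz_i^n\tilde Q_i(n)$ with distinct $z_i>0$ vanishes for all $n$ only if every $\tilde Q_i$ is zero. Otherwise the nonzero term with the largest $z_i$ would dominate at large $n$. It follows that a polynomial $R$ satisfies $R(E)\mu\equiv0$ if and only if it is divisible by

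$$\Pi_*(z)=\prod_i(z-z_i)^{d_i+1},\qquad\deg\Pi_*\le M .$$

The sequence $R(E)\mu$ is itself annihilated by $\Pi_*(E)$, which is a monic recurrence of order at most $M$. If its first $M$ terms vanish, it vanishes identically.

The solutions of Eq. (4) are therefore exactly the multiples of $\Pi_*$, and $\Pi=\Pi_*$. Equation (5) says that $\Pi_*(\zeta)$ divides $(\zeta-z)^{d+1}$. This holds if and only if there is one mass and $z=z_1$. ∎

*The test (7).* The event weights defining $D_0,\dots,D_{M-1}$ are $\Omega$ times polynomials in $v$ of distinct degrees. They are bounded and linearly independent. Hence $\mathcal L\,\Sigma(z)$ is positive definite, continuous in $z$ and independent of $\mathcal L$.

For one mass, $D(z_1)$ has mean zero. The quadratic form at $z_1$ is then a $\chi^2_M$ variable, and it bounds the minimum from above. For several masses, Theorem 1 shows that the mean of $D(z)$ has no zero on the compact interval $[0,1]$. So $\chi^2_{\min}/\mathcal L$ tends to a positive constant.

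*The ratio (6).* For $O_3^f$, Eq. (S3) gives

$$\sqrt y\,\frac{d\sigma}{dx}\propto\sum_ic_i^2\,x^3(z_i-x)_+^{3/2}.$$

There is no soft singularity, so we may take $T=s$. By Eq. (S5),

$$\langle\sqrt y\,x^k\rangle\propto b_k\sum_iw_iz_i^k,\qquad b_k=\frac{(k+3)!}{\Gamma(k+13/2)} .$$

Now $b_0b_2/b_1^2=13/12$. Together with the identity

$$\sum_iw_i\sum_jw_jz_j^2-\Big(\sum_iw_iz_i\Big)^2=\sum_{i<j}w_iw_j(z_i-z_j)^2,$$

this gives Eq. (6).

*Why $d$ must be bounded.* One scalar coupled through the operators $(\bar L\Phi\ell_R)\Box^j\chi^2$ has the mono-$H$ spectrum $F=(t-a_1)_+^{1/2}A(t)^2$, where $A$ is any real polynomial. For a multicomponent spectrum with lowest threshold $a_1$, the function $(F/\sqrt{t-a_1})^{1/2}$ is continuous on $[a_1,T]$. By the Weierstrass theorem, polynomials $A$ approximate it uniformly.

## The three-window inequality

*Proof of Theorem 2.* Let $y_1=4m^2/s$. If $y_1\ge y_0$, then $S_0=0$. Assume therefore that $y_1<y_0$, and put $\beta_0=\sqrt{1-y_0/y}$. We claim that $G=(d\sigma/dy)/h_0$ is non-increasing on $y_0<y<1$.

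The ratio $\beta^2/\beta_0^2=(y-y_1)/(y-y_0)$ decreases with $y$, while $\beta$ and $\beta_0$ increase. The four possible values of $\phi_\alpha/(y\beta_0^3)$ are $\beta/\beta_0$ times

$$\frac1{y\beta_0^2},\qquad\frac1{\beta_0^2},\qquad\frac{\beta^2}{\beta_0^2},\qquad\frac{3-\beta^2}{2\beta_0^2}.$$

All of them are positive and decreasing.

For the kernels, $1-K_V/K_S$ is a positive multiple of $x^2/(1+y^2)$, so it decreases with $y$. It is also below $1/2$. Hence $K_S/K_V$ is positive and decreasing. The same holds for $K_F/K_V$, because $K_F/K_S\propto x^4/(1+y^2)$. The claim now follows from Eq. (S3).

Let $\epsilon_j(y)$ be the indicator function of $W_j$, and let $y_*$ separate $W_1$ from $W_2$. The definition of $r$ gives $\int(\epsilon_2-r\epsilon_1)h_0\,dy=0$. Therefore

$$S_2-rS_1=\int(\epsilon_2-r\epsilon_1)\,h_0\,\big[G(y)-G(y_*)\big]\,dy\le0 ,$$

since the integrand is non-positive on both sides of $y_*$.

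For sharpness, take an axial DM current with $y_1$ just below $y_0$. It has $S_0>0$, and $S_2/S_1\to r$ as $y_1\to y_0$. ∎

*Smeared windows.* The same proof gives Eq. (9) when $\epsilon_j(y)$ is the probability of reconstructing an event in $W_j$, with $r=\int\epsilon_2h_0/\int\epsilon_1h_0$. It requires that $\epsilon_0$ vanish above $y_0$, that $\epsilon_{1,2}$ vanish below $y_0$ and near $y=1$, and that $\epsilon_2/\epsilon_1$ be non-decreasing.

*Benchmark numbers.* For $|\eta_\gamma|<2$, one has $K_V=4(1+y^2)/x-0.964\,x$. With $\alpha=1/137$, the prefactor in Eq. (S4) is

$$0.76\times0.002323\times2.25\times4981\ {\rm fb}=19.8\ {\rm fb}.$$

The thresholds lie at $y=0.04$ and $y=0.64$. Table II follows from Simpson's rule on five equally spaced points per window, with these values:

| Integrand | Left edge | 1/4 | Centre | 3/4 | Right edge |
|---|---|---|---|---|---|
| $h$ in $W_0$ | 0.202 | 0.430 | 0.691 | 1.004 | 1.385 |
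| $h$ in $W_1$ | 5.252 | 6.117 | 7.134 | 8.341 | 9.787 |
| $h_0$ in $W_1$ | 1.755 | 2.226 | 2.793 | 3.477 | 4.309 |
| $h$ in $W_2$ | 36.15 | 46.02 | 59.71 | 79.88 | 112.44 |
| $h_0$ in $W_2$ | 11.97 | 15.29 | 19.95 | 26.87 | 38.11 |

Using three points instead of five changes each integral by less than 0.5%.

## Two nearby masses

*Proof of Theorem 3.* Write $\bar f=1-f$ and $t=a_1+\Delta\xi$. Define

$$\psi_b(\xi)=f\,\xi_+^{1/2}+\bar f\,(\xi-1)_+^{1/2}-(\xi-b)_+^{1/2}.$$

At large $\xi$, $\psi_b=(b-\bar f)/(2\sqrt\xi)+O(\xi^{-3/2})$. It is thus square integrable only for $b=\bar f$. Put $I=\int\psi_{\bar f}^2\,d\xi$.

*Upper bound.* Choose $a=a_1+\bar f\Delta$ and $Q=P(t;a)$. Expanding $P(t;a_{1,2})$ about $a$ gives the residual

$$\sqrt\Delta\,P(t;a)\,\psi_{\bar f}(\xi)+f\bar f\,\Delta\,\partial_aP\,\big[(t-a_2)_+^{1/2}-(t-a_1)_+^{1/2}\big]+O(\Delta^2).$$

The second term is uniformly $O(\Delta^{3/2})$, while the first has $L^2$ norm of order $\Delta$. Dominated convergence gives

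$$\limsup_{\Delta\to0}\frac{\Delta\chi^2}{\mathcal L\Delta^2}\le\frac{\kappa^2I}{V(a_1)} .$$

*Lower bound.* Take any sequence $\Delta\to0$ and fits $(a,Q)$ that reach the infimum to within $o(\Delta^2)$. By the upper bound, their residuals have $L^2$ norm $O(\Delta)$. The fits therefore converge in $L^2$ to $F_0=(t-a_1)_+^{1/2}P(t;a_1)$.

Since $F_0>0$ just above $a_1$, we have $\limsup a\le a_1$. The coefficients of $Q$ are then bounded, because all norms on polynomials of degree at most $d$ are equivalent. A limit point with $a<a_1$ would have $Q=0$ on an interval, and hence $F_0=0$, which is false. So $a\to a_1$ and $Q\to P(\,\cdot\,;a_1)$.

Write $a=a_1+b\Delta$. The squared norm of the residual, divided by $\Delta^2$, is the integral over $\xi$ of $({\rm residual})^2/\Delta$, and it stays bounded. If $b\to-\infty$, the range $0<\xi<1$ would make it diverge. If $b\to+\infty$, the range $0<\xi<U$ would make it arbitrarily large for large $U$.

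Hence $b\to b_*$ along a subsequence. On that subsequence, Fatou's lemma gives

$$\liminf\frac{\Delta\chi^2}{\mathcal L\Delta^2}\ge\frac{\kappa^2}{V(a_1)}\int\psi_{b_*}^2\,d\xi .$$

Finiteness forces $b_*=\bar f$, so the two bounds agree.

*The constant.* For $\delta=|\xi_i-\xi_j|$ and $U\to\infty$,

$$\int^U(\xi-\xi_i)_+^{1/2}(\xi-\xi_j)_+^{1/2}\,d\xi=\frac12\Big(U-\frac{\xi_i+\xi_j}2\Big)^2-\frac{\delta^2}{16}-\frac{\delta^2}8\ln\frac{4U}\delta+o(1).$$

In $\psi_{\bar f}$ the nodes are $\xi_i=(0,1,\bar f)$ and the coefficients are $\lambda_i=(f,\bar f,-1)$. They obey $\sum\lambda_i=\sum\lambda_i\xi_i=0$, so every term that is a polynomial of degree at most two in the nodes cancels. What remains is

$$I=\frac14\sum_{i<j}\lambda_i\lambda_j(\xi_i-\xi_j)^2\ln|\xi_i-\xi_j|=\frac{f\bar f}4\Big(f\ln\frac1f+\bar f\ln\frac1{\bar f}\Big).$$

This proves Eq. (12). ∎
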